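\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\one}{\mathbf{1}}

\title{Kotzig's conjecture holds asymptotically in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

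\begin{abstract}
In 1963, Kotzig conjectured that each complete graph of even order decomposes into perfect matchings, any two of which form a Hamilton cycle. Glock and Sgueglia recently introduced the corresponding problem for $G(n,p)$, and the threshold and hitting time for any \emph{fixed} number of such matchings are now known. The vertex degrees, however, leave room for around $np$ of them. We show that this bound is asymptotically attained in sparse random graphs: if $n$ is even and $\omega(\log n)=np\leq n/\log^{52}n$, then with high probability $G(n,p)$ contains $(1-o(1))np$ perfect matchings, any two of which form a Hamilton cycle. The proof couples an edge addition process with $G(n,p)$. Following the proof of the Kim--Vu sandwich conjecture by Behague, Il'kovi\v{c} and Montgomery, we analyse it with switching estimates that are only required to hold for typical configurations.
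\end{abstract}

\section{Introduction}\label{sec:intro}

Call a family of perfect matchings on a common vertex set \emph{perfect} if the union of any two of them is a Hamilton cycle. Throughout, the number $n$ of vertices is even. In 1963, Kotzig~\cite{kotzig} conjectured that $K_n$ contains a perfect family of size $n-1$. This is known when $n-1$ is prime~\cite{kotzig}, when $n/2$ is prime~\cite{anderson}, and for some sporadic values of $n$. Very recently, Cheng and Sgueglia~\cite{CS} proved the conjecture asymptotically, finding a perfect family of size $(1-o(1))n$ in $K_n$.

For the simpler problem of packing Hamilton cycles, the binomial random graph $G(n,p)$ behaves as well as its degrees allow. Knox, K\"uhn and Osthus~\cite{KKO1} showed that, if $np=\omega(\log n)$, then with high probability it has $(1-o(1))np/2$ edge-disjoint Hamilton cycles, and the exact answer followed in~\cite{KKO2,KS,KO}. A perfect family is a much more constrained object, since each edge of a perfect family of size $k$ lies in $k-1$ of its Hamilton cycles.

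Random versions of Kotzig's problem go back to Wormald~\cite{wormald}, who posed it for random regular graphs of fixed degree. Its study in $G(n,p)$ was begun by Glock and Sgueglia~\cite{GS}. For each fixed $k$, they showed that $G(n,C_k\log n/n)$ is likely to contain a perfect family of size $k$, for some constant $C_k$. Glock, Lichev and Sgueglia~\cite{GLS} then proved that, again for fixed $k$, such a family is likely to appear in the random graph process as soon as the minimum degree reaches $k$. These results leave open how large a perfect family in $G(n,p)$ can be, and in particular whether one can cover almost all of the edges.

We show that one can, for all $p$ from the order of the connectivity threshold up to an inverse power of $\log n$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ such that, if $n$ is even and $C\log n\leq np\leq n/\log^{52}n$, then with high probability $G(n,p)$ contains a perfect family of size at least $(1-\eps)np$.
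\end{theorem}

The size of the family is asymptotically optimal, by counting edges. The lower bound on $p$ is optimal up to the value of $C$, due to isolated vertices. Together with the lower half of the sandwich theorem (Theorem~\ref{thm:sandwich} below), Theorem~\ref{thm:main} gives the same conclusion for the random $d$-regular graph $G_d(n)$.

\begin{corollary}
For every $\eps>0$ there is a constant $C$ such that, if $n$ is even and $C\log n\leq d\leq n/\log^{52}n$, then with high probability $G_d(n)$ contains a perfect family of size at least $(1-\eps)d$.
\end{corollary}

The difficulty with large families lies in finishing each matching. A new matching can be grown greedily, without closing a cycle with any of $k$ earlier matchings, until about $k$ vertices are left uncovered. After this, every remaining edge may close a cycle. Local repairs, such as the rotations used in~\cite{GLS}, must be harmless for all of the earlier matchings at once, and only an exponentially small proportion (in $k$) of them can be expected to be.

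Our starting point is an idea from the proof of the sandwich conjecture by Behague, Il'kovi\v{c} and Montgomery~\cite{BIM}. In analysing a coupling process of Gao, Isaev and McKay~\cite{GIM}, they prove the necessary switching estimates only for most configurations. They then show that the exceptions do not matter by generating the random objects in a different order. We use this principle to show that a \emph{typical} collection of up to $n/\log^{O(1)}n$ matchings can be extended in many well-distributed ways (Theorem~\ref{thm:tech}). The switchings we need are of a different kind from those in~\cite{BIM}. We also use the sandwich theorem itself to reach the optimal lower bound on $p$.

We have not optimised the exponent $52$, but our method does need some logarithmic loss, and we do not resolve the case of constant $p<1$. There, Theorem~\ref{thm:main} and monotonicity give only a family of size $(1-o(1))n/\log^{52}n$. Beyond this lies the following exact question, which for $p=1$ is Kotzig's conjecture for large $n$.

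\begin{question}
For even $n$ and any $p=p(n)$, does $G(n,p)$ with high probability contain a perfect family whose size equals its minimum degree?
\end{question}

\section{Preliminaries and proof discussion}\label{sec:prelim}

\subsection{Notation}
A matching $H$ is identified with its edge set, and $V(H)$ is the set of vertices it covers. We write $\cM(S)$ for the set of perfect matchings of the complete graph on $S$. The \emph{density} of $\cA\subset\cM(S)$ is $|\cA|/|\cM(S)|$, and $\cA[H]=\{N\in\cA:H\subset N\}$. A random set $N$ is \emph{$q$-spread} if $\P(H\subset N)\leq q^{|H|}$ for every $H$. Logarithms are natural, $(c)_j=c(c-1)\cdots(c-j+1)$, and $a=b\pm c$ means $|a-b|\leq c$.

The union of two matchings is taken as a multigraph, so a common edge forms a cycle of length $2$. The \emph{size} of an alternating cycle is half its length. We call $N$ a \emph{mate} of $M$ if $M\cup N$ is a Hamilton cycle. For a tuple $\bM=(M_1,\dots,M_k)$ of perfect matchings, $\cC(\bM)$ is the set of their common mates, and $\bM_{-i}$ is the tuple with $M_i$ omitted.

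Given $M\in\cM(S)$ and a non-perfect matching $H$ on $S$, the \emph{contraction} $M/H\in\cM(S\setminus V(H))$ pairs the two ends of each path component of $M\cup H$. If $M$ is uniformly random then, by symmetry, so is $M/H$. If $M\cup H$ is acyclic, then extending $H$ by an edge $e$ creates a cycle exactly when $e\in M/H$, and $H\cup N$ is a mate of $M$ exactly when $N$ is a mate of $M/H$.

\subsection{Proof discussion}

\noindent\textbf{The process.} We build the matchings one at a time. Each is grown by the random greedy process until a set $S$ of $s\approx n/\log n$ vertices is uncovered. It is then completed by a uniformly random common mate of the contractions to $S$ of the earlier matchings. The greedy steps can be coupled with $G(n,p)$ with almost no waste. The completion can be coupled cheaply provided that it is $O(1/s)$-spread. Thus the main task is to prove the following.

\begin{theorem}\label{thm:tech}
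Let $S$ be a set of sufficiently large even size $s$. To each tuple $\bM$ of at most $s/\log^{50}s$ perfect matchings of $S$ we can assign a set $\cX(\bM)\subset\cM(S)$, of density at most $\exp(-s/\log^{46}s)$, with the following property. Call $\bM=(M_1,\dots,M_k)$ \emph{generic} if $k\leq s/\log^{50}s$ and $M_i\notin\cX(\bM_{-i})$ for each $i\in[k]$. Then, for every generic $\bM$,
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item $\cC(\bM)$ has density at least $s^{-k}$, and $|\cC(\bM_{-i})|\leq s|\cC(\bM)|$ for each $i\in[k]$, and\label{A1}
\item a uniformly random member of $\cC(\bM)$ is $(8/s)$-spread.\label{A2}
\end{enumerate}
\end{theorem}

The matchings in our process are far from independent. However, \ref{A1} allows any one of them to be regenerated \emph{last}, uniformly and independently, while changing probabilities by a factor of at most $n^{O(k)}$. This is negligible against the density of $\cX$, so the tuples we meet are likely to be generic. This step plays the role of the translation lemma in~\cite{BIM}.

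\medskip

\noindent\textbf{Switching methods.} Suppose that we only asked $N$ to form no cycle of size at most $\ell\approx\log^{20}s$ with any $M_i$. The analogue of Theorem~\ref{thm:tech} would then follow from a simple switching, in the style of McKay~\cite{mckay}. We exchange these weak conditions for Hamiltonicity one at a time, and show that each exchange multiplies all the relevant counts by almost exactly the same factor.

For this we must show that two independent, well-distributed random matchings $M$ and $N$ cannot favour two long cycles over the single cycle obtained by merging them. We place many switchings of $M$, indexed by a binary vector $\mathbf{x}$, and of $N$, indexed by a binary vector $\mathbf{y}$, along four alternating paths. They are arranged so that the cycles merge exactly when $\mathbf{x}\cdot\mathbf{y}$ is odd. The inner product has exponentially small correlation with any product of a bounded function of $\mathbf{x}$ and a bounded function of $\mathbf{y}$, which gives the required estimate.

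Several tools here come from complexity theory, where the problem of deciding whether two matchings form a Hamilton cycle was studied by Raz and Spieker~\cite{RS}. Computing a product of bits by a commutator is Barrington's idea~\cite{barrington}, and the bound for the inner product is Lindsey's lemma (see~\cite{CG}). Our decomposition of dense families is the density-restoring partition of G\"o\"os, Pitassi and Watson~\cite{GPW}, known in extremal set theory as spread approximation~\cite{KZ}.

\medskip

\noindent\textbf{Paper outline.} In Section~\ref{sec:process} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:tech} when $np\geq\log^4n$. Section~\ref{sec:switch} contains the main switching argument, which we use in Section~\ref{sec:long} to compare Hamiltonicity with the absence of short cycles. We prove Theorem~\ref{thm:tech} in Section~\ref{sec:tech}, and treat $np<\log^4n$ in Section~\ref{sec:sparse}.

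\subsection{Quoted results}
The first result is due to Frankston, Kahn, Narayanan and Park, and is stated in its usual binomial form. The second is Strassen's theorem with deficiency.

\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
There is an absolute constant $K_*$ with the following property. Let $N$ be a $q$-spread random subset of a finite set $X$, with $|N|\leq r$ always. Form $R\subset X$ by keeping each element independently with probability at least $K_*q\log r$. Then $R$ contains a set in the support of $N$ with probability $1-o(1)$ as $r\to\infty$.
\end{theorem}

\begin{theorem}[see {\cite[Proposition 6]{koperberg}}]\label{thm:strassen}
Let $N$ and $R$ be random subsets of a finite set. Suppose that $\P(N\in\cB)\leq\P(R\text{ contains a member of }\cB)+\delta$ for every family $\cB$. Then $N$ and $R$ can be coupled so that $\P(N\not\subset R)\leq\delta$.
\end{theorem}

\begin{corollary}\label{cor:couple}
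For each $\delta>0$ there is some $K$ such that the following holds for all large $s$. Any $(8/s)$-spread random perfect matching $N$ on $s$ vertices can be coupled with $R\sim G(s,q)$, for any $q\geq K\log s/s$, so that $\P(N\not\subset R)\leq\delta$.
\end{corollary}
\begin{proof}
Let $K=8K_*/\delta$. If $\P(N\in\cB)>\delta$, then $N$ conditioned to lie in $\cB$ is $(8/\delta s)$-spread. By Theorem~\ref{thm:FKNP}, $R$ then contains a member of $\cB$ with probability at least $1-\delta$. Now apply Theorem~\ref{thm:strassen}.
\end{proof}

In Section~\ref{sec:sparse} we also use the sandwich theorem, and a result of Hollom, Lichev, Mond, Portier and Wang.

\begin{theorem}[\cite{BIM}]\label{thm:sandwich}
For every $\eps>0$ there is a constant $C$ such that, if $C\log n\leq d\leq n/(1+\eps)$, then there is a coupling in which $G(n,(1-\eps)d/n)\subset G_d(n)\subset G(n,(1+\eps)d/n)$ with high probability.
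\end{theorem}

\begin{theorem}[\cite{HLMPW}]\label{thm:HLMPW}
Let $n$ be even and $3\leq d\leq n^{1/10}$. Suppose that the union of a uniformly random $d$-tuple of edge-disjoint perfect matchings of $K_n$ has some property with high probability. Then so does $G_d(n)$.
\end{theorem}

\section{The coupling process}\label{sec:process}

Here we prove Theorem~\ref{thm:main} for $\log^4n\leq np\leq n/\log^{52}n$, assuming Theorem~\ref{thm:tech}. We may suppose that $\eps<1/2$. Take $K$ from Corollary~\ref{cor:couple} with $\delta=\eps/4$, and set
\[
d=\lceil(1-\eps/2)np\rceil\quad\text{and}\quad s=2\Big\lfloor\frac{\eps n}{40K\log n}\Big\rfloor.
\]
Note that $d\leq s/\log^{50}s$.

\subsection{Edge addition process}
For $j=1,\dots,d$ in turn, construct $M_j\in\cM([n])$ as follows.

\smallskip
\noindent\textbf{Greedy phase.} Begin with $H_j=\emptyset$. A pair of uncovered vertices is \emph{available} if it lies in none of the matchings $M_i/H_j$, $i<j$. Add uniformly random available pairs to $H_j$, one at a time, until the set $S_j$ of uncovered vertices has size $s$.

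\smallskip
\noindent\textbf{Completion.} If $(M_i/H_j)_{i<j}$ is not generic, then stop. Otherwise, choose $N_j\in\cC((M_i/H_j)_{i<j})$ uniformly at random and let $M_j=H_j\cup N_j$.

\smallskip
When $x>s$ vertices are uncovered, the number of available pairs is at least
\begin{equation}\label{eq:avail}
\binom x2-\frac{dx}{2}=(1-o(1))\frac{x^2}{2}.
\end{equation}
Each $M_i\cup H_j$ with $i<j$ is acyclic. Thus, if the process does not stop, then $M_1,\dots,M_d$ is a perfect family.

\subsection{The process is unlikely to stop}
\begin{claim}\label{clm:nostop}
With high probability, the process completes all $d$ rounds.
\end{claim}
\begin{proof}
Fix $i<j$. Let $\mathcal{E}$ be the event that round $j$ is reached and $M_i/H_j\in\cX((M_a/H_j)_{a<j,\,a\neq i})$. Consider a second process, with law $\P'$, which differs as follows. Round $i$ ignores all the earlier matchings, the later rounds ignore $M_i$, and we stop only if there is no possible completion. Under $\P'$, the matching $M_i$ is uniform and independent of all the other rounds. Revealing it last gives $\P'(\mathcal{E})\leq\exp(-s/\log^{46}s)$.

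Take any run of the original process up to the choice of $H_j$, and compare its two probabilities. Ignoring one matching makes at most $x/2$ further pairs available. By~\eqref{eq:avail}, this divides the probability of a greedy phase by at most $\prod_x(1+2/x)\leq n$, where $x$ runs over $s+2,s+4,\dots,n$. Similarly, ignoring all the earlier matchings divides it by at most $n^d$. Every completion in the run was made for a generic tuple, so by~\ref{A1} the corresponding factors for a completion are at most $s$ and $s^d$. Hence,
\[
\P(\mathcal{E})\leq n^{4d}\,\P'(\mathcal{E})\leq\exp(4d\log n-s/\log^{46}s)=o(n^{-2}).
\]
A union bound over $i$ and $j$ completes the proof.
\end{proof}

\subsection{Containment in $G(n,p)$}
We use a continuous form of the online sprinkling of Ferber and Vu~\cite{FV}. Give each pair $e$ an independent Poisson process of rate $1$ on $[0,\infty)$, and a \emph{clock} which starts at $0$. Let $G$ be the graph of pairs with a point in $[0,p]$. As $G\sim G(n,1-e^{-p})$ and $1-e^{-p}\leq p$, it suffices to find our family in $G$.

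In each greedy step, advance the clocks of all the available pairs at unit speed until one of them meets a new point, and add that pair. If $A$ pairs are available, then the chosen pair is uniform among them and the waiting time is exponential with mean $1/A$. In the completion of round $j$, advance the clocks of all the pairs in $S_j$ by $\rho=2K\log s/s$. The pairs meeting a new point form a graph $R_j\sim G(s,1-e^{-\rho})$ on $S_j$, independently of the past. Choose $N_j$ given $R_j$ using the coupling in Corollary~\ref{cor:couple}. This generates the process with the correct distribution.

\begin{claim}\label{clm:clocks}
With high probability, no clock passes $p$.
\end{claim}
\begin{proof}
With high probability, every waiting time is at most $5\log n$ times its mean. Fix a pair $e$, and let $Z_j$ be the advance of its clock in round $j$, with the waiting times truncated at this value. By~\eqref{eq:avail}, we have $0\leq Z_j\leq b:=\rho+10\log n/s=O(\log^2n/n)$.

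Condition on the rounds before round $j$. If $y$ vertices are uncovered, including both ends of $e$, then the next greedy step covers an end of $e$ with probability at least $2(y-2-d)/\binom y2\geq4(1-\xi)/y$, where $\xi=(d+1)/s=o(1/\log n)$. Thus, when $x\geq s$ vertices remain, both ends of $e$ are uncovered with probability at most
\[
\Big(\frac{x+2}{n+2}\Big)^{2(1-\xi)}=(1+o(1))\frac{x^2}{n^2}.
\]
There are at most $n/2$ greedy steps. Using~\eqref{eq:avail}, the conditional mean of $Z_j$ is therefore at most
\[
(1+o(1))\Big(\frac n2\cdot\frac{2}{n^2}+\frac{\rho s^2}{n^2}\Big)\leq\frac{1+\eps/8}{n}.
\]
These bounds sum over $j$ to at most $(1-\eps/4)p$. By convexity, for each $\beta>0$ we get
\[
\E\exp\Big(\frac{\beta}{b}\sum_jZ_j\Big)\leq\exp\Big((e^\beta-1)(1-\eps/4)\frac pb\Big).
\]
Taking $\beta=\eps/4$ gives $\P(\sum_jZ_j>p)\leq\exp(-\Omega(p/b))=\exp(-\Omega(\log^2n))$, and we finish with a union bound over $e$.
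\end{proof}

The number of $j$ with $N_j\not\subset R_j$ is stochastically dominated by $\mathrm{Bin}(d,\eps/4)$, so with high probability it is at most $\eps d/2$. By Claims~\ref{clm:nostop} and~\ref{clm:clocks}, with high probability the remaining matchings $M_j$ form a perfect family in $G$. Its size is at least $(1-\eps/2)d\geq(1-\eps)np$, as required.

\section{Main switching argument}\label{sec:switch}

Throughout Sections~\ref{sec:switch}--\ref{sec:tech}, $s$ is sufficiently large and
\[
L=\lceil\log s\rceil,\qquad t=L^2,\qquad\ell=L^{20},\qquad\gamma=L^{-21}.
\]
We let $V$ be a set of even size $v=2m$, with $s/2\leq v\leq s$. A uniform member of $\cM(V)$ contains a given matching of $q$ edges with probability $\pi_q=\prod_{i=1}^q(v-2i+1)^{-1}$.

\begin{defn}
Let $F$ be a matching with $|F|\leq s/L^{23}$. A random $M\in\cM(V)$ is \emph{flat outside $F$} if it always contains $F$ and, for every matching $H$ on $V\setminus V(F)$,
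\[
\P(H\subset M)\leq e^{\gamma|H|}\pi_{|F|+|H|}/\pi_{|F|}.
\]
A pair $(M,N)$ of independent random perfect matchings is \emph{good} if $M$ is flat outside some $F$, $N$ is flat outside some $F'$, and every component of $F\cup N$ is always a path with at most $4t$ vertices.
\end{defn}

In particular, two independent uniform matchings form a good pair. If $M$ is flat outside $F$, then for every matching $H$ with $q$ edges we have
\begin{align}
\P(H\subset M)&\leq e^{2\gamma q}s^{|H\cap F|}\pi_q,\label{eq:flat1}\\
\P(H\subset M)&\leq(e^{3\gamma}/v)^q\qquad\text{if }H\cap F=\emptyset\text{ and }q\leq\sqrt s.\label{eq:flat2}
\end{align}
To see this, let $f=|F|$ and $q'=|H\setminus F|$, and assume that the probability is not zero. The ratio $\pi_{f+q'}/(\pi_f\pi_{q'})$ is at most $(1+10f/s)^{q'}$ if $q'\leq m/2$, and is always at most $s^f$. In either case it is at most $e^{\gamma q}$. As $\pi_{q'}\leq s^{q-q'}\pi_q$, this gives~\eqref{eq:flat1}, and~\eqref{eq:flat2} follows.

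\subsection{Likely properties of good pairs}
\begin{lemma}\label{lem:likely}
Let $(M,N)$ be a good pair, and let $W=V(F)\cup V(F')$.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item With probability at least $1-e^{-L^8}$, each path in $M\cup N$ with at most $2\ell$ vertices has at most $L^{11}$ vertices in $W$.\label{B1}
\item The number $c_0$ of cycles of size at most $\ell$ in $M\cup N$ satisfies $\E(c_0)_j\leq L^j$ for each $j\leq3t$.\label{B2}
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $N$, and call the components of $F\cup N$ \emph{strands}. The edges of $M\setminus F$ link the ends of the strands, and there are at most $v$ directed strands.

A path violating~\ref{B1} yields a sequence of $i\leq2\ell$ distinct directed strands, linked consecutively by $M\setminus F$, of which at least $j=L^8$ meet $W$. As $|W|\leq4s/L^{23}$, by~\eqref{eq:flat2} the expected number of such sequences is at most
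\[
\sum_{i\leq2\ell}\binom ij(2|W|)^jv^{i-j}\Big(\frac{e^{3\gamma}}{v}\Big)^{i-1}\leq4\ell v\Big(\frac{4\ell|W|}{v}\Big)^j\leq e^{-L^8}.
\]

A cycle of size at most $\ell$ consists of $i\leq\ell$ strands linked cyclically by $i$ edges, and there are at most $v^i/2i$ possibilities for it. Distinct cycles are vertex-disjoint, so~\eqref{eq:flat2} gives $\E(c_0)_j\leq(\sum_{i\leq\ell}e^{3\gamma i}/2i)^j\leq L^j$.
\end{proof}

\subsection{Merging cycles}
Let $C_r$ be the alternating cycle with $r$ red and $r$ blue edges. Let $P_r$ be the alternating path with $r$ red and $r-1$ blue edges. A \emph{pattern} is a disjoint union of these, written using $+$, and its \emph{size} is its number of red edges. A \emph{copy} of a pattern $\Gamma$ is an injection $V(\Gamma)\to V$ which takes red edges into $M$ and blue edges into $N$. We write $X(\Gamma)$ for the number of copies. A copy is determined by the image of one vertex from each component. In particular, $X(P_r)$ is the number of vertices in cycles of $M\cup N$ of size at least $r$.

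\begin{lemma}\label{lem:merge}
Let $(M,N)$ be a good pair, let $r,b\geq\ell$, and let $\Gamma$ be a union of cycles. Suppose that $\Gamma+C_r+P_b$ has at most $L^5$ components and has size $q\leq L^5\min\{r,b\}$. Then
\[
\E X(\Gamma+C_r+P_b)=\E X(\Gamma+P_{r+b})\pm e^{-L^7}\quad\text{and}\quad\E X(\Gamma+C_r+C_b)=\E X(\Gamma+C_{r+b})\pm e^{-L^7}.
\]
\end{lemma}
\begin{proof}
We may assume that $q\leq m$, as otherwise all four counts are zero. Let $a=\min\{r,b\}$ and $J=\lfloor a/7\rfloor$. For $\mathbf{x},\mathbf{y}\in\{0,1\}^J$, we define a pattern $\Gamma_{\mathbf{xy}}$ on a fixed set of $2q$ vertices.

Take $4J+1$ layers, each a copy of $\{1,2,3,4\}$. Join consecutive layers by perfect matchings which are alternately red and blue, beginning with red. In the $j$th group of four, these matchings are given by the permutations
\[
g^{x_j},\ h^{y_j},\ g^{x_j},\ h^{y_j},\qquad\text{where }g=(1\,3)\text{ and }h=(1\,2)(3\,4).
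\]
Their product is $(1\,3)(2\,4)$ if $x_j=y_j=1$, and is the identity otherwise. Let $w_1,\dots,w_4$ be the first layer and $w'_1,\dots,w'_4$ the last. We have four alternating paths between these layers, each with $2J$ red edges. They join $w_i$ to $w'_i$ if $\mathbf{x}\cdot\mathbf{y}$ is even, and follow $(1\,3)(2\,4)$ if it is odd. Now add
\begin{itemize}[itemsep=0pt]
\item a red edge $w'_2w'_4$ and a blue edge $w_2w_3$,
\item an alternating path from $w'_1$ to $w_1$ with $r-2J$ red edges, starting red and ending blue,
\item a pendant alternating path at $w'_3$ with $b-6J-1$ red edges, starting and ending red, and
\item a disjoint copy of $\Gamma$.
\end{itemize}
If $\mathbf{x}\cdot\mathbf{y}$ is even, then the path from $w_4$ visits $w'_4,w'_2,w_2,w_3,w'_3$, and $\Gamma_{\mathbf{xy}}\cong\Gamma+C_r+P_b$. If it is odd, then this path visits $w'_2,w'_4,w_2,w_3,w'_1,w_1,w'_3$, and $\Gamma_{\mathbf{xy}}\cong\Gamma+P_{r+b}$. The red edges depend only on $\mathbf{x}$, and the blue edges depend only on $\mathbf{y}$.

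Call an injection \emph{light} if its image has at most $a/L^2$ vertices in $W$. The vertices of any copy of $\Gamma_{\mathbf{xy}}$ can be covered by at most $q/\ell+L^5\leq2L^5a/\ell$ paths of $M\cup N$, each with at most $2\ell$ vertices. Hence, when the event in~\ref{B1} holds, every copy is light. The expected number of copies which are not light is thus at most $s^{L^5}e^{-L^8}\leq e^{-2L^7}$.

For a light injection $\iota$, let $f_\iota(\mathbf{x})$ be the probability that it takes the red edges into $M$, and let $f'_\iota(\mathbf{y})$ be the probability that it takes the blue edges into $N$. By~\eqref{eq:flat1}, we have $f_\iota\leq e^{2a/L}\pi_q$ and $f'_\iota\leq e^{2a/L}\pi_{q-1}$. Since $(v)_{2q}\pi_q\pi_{q-1}\leq v$, we get
\[
\sum_{\iota\text{ light}}\max f_\iota\cdot\max f'_\iota\leq B:=se^{4a/L}.
\]
By independence, the expected number of light copies of $\Gamma_{\mathbf{xy}}$ is $\sum_\iota f_\iota(\mathbf{x})f'_\iota(\mathbf{y})$. Lightness depends only on the image of $\iota$, so this number depends only on the isomorphism type of $\Gamma_{\mathbf{xy}}$. Let its values be $\mu_0$ and $\mu_1$, according to the parity of $\mathbf{x}\cdot\mathbf{y}$, and note that $\mu_0,\mu_1\leq B$.

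The matrix $((-1)^{\mathbf{x}\cdot\mathbf{y}})$ has orthogonal rows, so its operator norm is $2^{J/2}$. Therefore,
\[
\Big|\frac{1+2^{-J}}2\mu_0-\frac{1-2^{-J}}2\mu_1\Big|=4^{-J}\Big|\sum_{\iota\text{ light}}\sum_{\mathbf{x},\mathbf{y}}(-1)^{\mathbf{x}\cdot\mathbf{y}}f_\iota(\mathbf{x})f'_\iota(\mathbf{y})\Big|\leq2^{-J/2}B.
\]
Thus $|\mu_0-\mu_1|\leq4\cdot2^{-J/2}B\leq e^{-a/30}$, which proves the first estimate. For the second, join the two ends of the path in $\Gamma_{\mathbf{xy}}$ by a blue edge and repeat the argument, using $\pi_q\leq\pi_{q-1}$.
\end{proof}

\section{From long cycles to Hamilton cycles}\label{sec:long}

Say that $M\cup N$ is \emph{long} if it has no cycle of size at most $\ell$. We write $\P_0$ and $\E_0$ when $M$ and $N$ are independent and uniform, and let
\[
\theta=\theta(v)=\frac{\P_0(M\cup N\text{ is a Hamilton cycle})}{\P_0(M\cup N\text{ is long})}.
\]
The numerator is $\prod_{i=1}^{m-1}\frac{2i}{2i+1}\geq v^{-1/2}$, so $s^{-1/2}\leq\theta\leq1$.

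\subsection{Good pairs}
\begin{lemma}\label{lem:good}
For every good pair, $\P(M\cup N\text{ is a Hamilton cycle})=\theta\cdot\P(M\cup N\text{ is long})\pm e^{-L^2}$.
\end{lemma}
\begin{proof}
We identify a multiset $\tau$ of positive integers with the union of cycles of these sizes. Let $|\tau|$ be its sum and $\#\tau$ its number of parts. Let $z_\tau=\prod_r(2r)^{k_r}k_r!$, where $r$ appears $k_r$ times in $\tau$. Then $X(\tau)/z_\tau$ counts the sets of cycles of $M\cup N$ whose sizes form $\tau$. Let $c$ be the number of cycles of $M\cup N$.

\begin{claim}\label{clm:moments}
For each $j\leq3t$, we have $\E(c)_j\leq e^{3L^2}(2L)^j$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:moments}]
Let $\#\tau=j$, and let $\tau_0$ consist of the parts of $\tau$ which are at most $\ell$. Sort the other parts into at most $2L$ ranges $(2^y\ell,2^{y+1}\ell]$. By Lemma~\ref{lem:merge}, we can merge the cycles in the highest occupied range one by one, changing $\E X$ by at most $e^{-L^7}$ each time. We can then delete the merged cycle, using $X(\Gamma+C_r)\leq sX(\Gamma)$. Doing this for each range in turn gives
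\[
\E X(\tau)\leq s^{2L}\big(\E X(\tau_0)+je^{-L^7}\big).
\]
Now, $(c)_j$ is the sum of $X(C_{r_1}+\dots+C_{r_j})/\prod_i2r_i$ over all $r_1,\dots,r_j\leq m$, and $\sum_{r\leq m}1/2r\leq L$. By~\ref{B2}, each of the $2^j$ choices for $\{i:r_i\leq\ell\}$ contributes at most $2s^{2L}L^j$ to $\E(c)_j$.
\end{proof}

Let $Y=\sum_{j=t+1}^{2t+1}3^j\binom cj$. Classifying pairs of sets of cycles by their union, and using Claim~\ref{clm:moments}, we have
\begin{equation}\label{eq:Y}
\one_{\{c>t\}}\leq\binom c{t+1}\sum_{i\leq t}\binom ci\leq Y\quad\text{and}\quad\E Y\leq e^{3L^2}\sum_{j>t}\Big(\frac{6eL}{j}\Big)^j\leq e^{-2L^2}.
\end{equation}
The same bound holds for $\E_0Y$.

Let $\alpha=\E X(C_m)/\E_0X(C_m)\leq\sqrt s$ be the ratio of the two probabilities of forming a Hamilton cycle. For a function $\phi$ of $(M,N)$, write $D\phi=\E\phi-\alpha\E_0\phi$. For an integer $R\geq\ell$, let $\lambda_R$ be the multiset of those cycle sizes of $M\cup N$ which are at most $2tR$. Set
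\[
\Delta(R)=\sum_\lambda|D\one_{\{\lambda_R=\lambda\}}|,
\]
where $\lambda$ runs over the multisets with all parts in $(R,2tR]$, including the empty one. We have $|\P(\text{long})-\alpha\P_0(\text{long})|\leq\Delta(\ell)$. After multiplying by $\theta$, it is thus enough to show that $\Delta(\ell)\leq e^{-L^2}$. This follows from at most $\log_2s$ applications of the next claim.

\begin{claim}\label{clm:scales}
If $R>m/4t^2$, then $\Delta(R)\leq e^{-2L^2}$. If $\ell\leq R\leq m/4t^2$, then $\Delta(R)\leq3\Delta(2R)+s^2e^{-2L^2}$.
\end{claim}

To prove the claim, suppose first that $R>m/4t^2$. A partition $\lambda$ of $m$ into parts larger than $R$ has at most $4t^2$ parts. Merging them using Lemma~\ref{lem:merge}, under both $\P$ and $\P_0$, and noting that $DX(C_m)=0$, we get $|DX(\lambda)|\leq se^{-L^7}$. Here $X(\lambda)/z_\lambda$ is the indicator that $M\cup N$ has cycle type $\lambda$. Summing over the at most $s^{4t^2}$ choices for $\lambda$ gives the bound.

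Now let $\ell\leq R\leq m/4t^2$ and $Q=2tR$. By~\eqref{eq:Y}, the multisets with more than $t$ parts contribute at most $se^{-2L^2}$ to $\Delta(R)$. Write each of the others as $\rho+\sigma$, where the parts of $\sigma$ are in $(R,2R]$ and the parts of $\rho$ are in $(2R,Q]$. Then $|\sigma|\leq Q$ and $|\rho|+|\sigma|\leq tQ\leq m/2$. Let
\[
\Gamma_0=\rho+\sigma+P_{Q+1}\quad\text{and}\quad\Gamma_1=\rho+P_{Q+1+|\sigma|}.
\]
For $i\in\{0,1\}$, let $U_i=U_i(\rho,\sigma)$ be $(z_\rho z_\sigma)^{-1}$ times the number of copies of $\Gamma_i$ which use every cycle of $M\cup N$ of size at most $Q$. In any copy of $\Gamma_i$, the path lies in a cycle of size greater than $Q$. Therefore,
\[
U_0=(v-2|\rho|-2|\sigma|)\one_{\{\lambda_R=\rho+\sigma\}}\quad\text{and}\quad U_1=z_\sigma^{-1}X(P_{Q+1+|\sigma|})\one_{\{\lambda_R=\rho\}}.
\]

As $Q+|\sigma|\leq2Q$, the function $U_1$ is determined by $\lambda_{2R}$, and it vanishes unless all the parts of $\lambda_{2R}$ exceed $2R$. For fixed $\sigma$, the functions $U_1(\rho,\sigma)$ have disjoint supports and are at most $v/z_\sigma$. Since $\sum_\sigma z_\sigma^{-1}\leq\exp(\sum_{R<r\leq2R}1/2r)\leq\sqrt2$, it follows that
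\begin{equation}\label{eq:U1}
\sum_{\rho,\sigma}|DU_1|\leq\sqrt2\,v\,\Delta(2R).
\end{equation}

We compare $U_0$ with $U_1$ by inclusion--exclusion. Let
\[
U'_i=\sum_\tau(-1)^{\#\tau}\frac{X(\tau+\Gamma_i)}{z_\tau z_\rho z_\sigma},
\]
where $\tau$ has at most $t$ parts, each at most $Q$. Apply the Bonferroni inequalities to the cycles of size at most $Q$ which are missed by each copy of $\Gamma_i$. This gives $|U_i-U'_i|\leq\binom c{t+1}X(\Gamma_i)/(z_\rho z_\sigma)$. Hence, by~\eqref{eq:Y},
\begin{equation}\label{eq:sieve}
\sum_{\rho,\sigma}\big(|U_0-U'_0|+|U_1-U'_1|\big)\leq(1+\sqrt2)vY.
\end{equation}
Each pattern $\tau+\Gamma_0$ has at most $2t+1$ components and has size at most $7t^2R\leq L^5R$. We can therefore merge the cycles of $\sigma$ into the path using Lemma~\ref{lem:merge}, so that $|DX(\tau+\Gamma_0)-DX(\tau+\Gamma_1)|\leq se^{-L^7}$. There are at most $s^{2t}$ triples $(\tau,\rho,\sigma)$. Combining this with~\eqref{eq:Y}, \eqref{eq:U1} and~\eqref{eq:sieve}, we obtain
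\[
m\sum_{\rho,\sigma}|D\one_{\{\lambda_R=\rho+\sigma\}}|\leq\sum_{\rho,\sigma}|DU_0|\leq\sqrt2\,v\,\Delta(2R)+3vse^{-2L^2}+s^{2t+1}e^{-L^7}.
\]
As $v=2m$, this proves Claim~\ref{clm:scales}, and hence the lemma.
\end{proof}

\subsection{Almost all matchings are unexceptional}
Call $\cA\subset\cM(V)$ \emph{diffuse} if it has density at least $\exp(-s/L^{45})$ and there is a matching $H$ with $|H|\leq t$ for which the following holds. Every member of $\cA$ contains $H$, and $|\cA[H']|\leq(2/s)^t|\cA|$ for each matching $H'$ with $t$ edges, none of them in $H$.

Call $M\in\cM(V)$ \emph{exceptional} for $\cA$ unless
\begin{equation}\label{eq:exceptional}
|\{N\in\cA:N\text{ is a mate of }M\}|=\theta\cdot|\{N\in\cA:M\cup N\text{ is long}\}|\pm s^{-6}|\cA|.
\end{equation}

\begin{lemma}\label{lem:diffuse}
If $\cA$ is diffuse, then its exceptional matchings have density at most $2\exp(-s/L^{45})$.
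\end{lemma}
\begin{proof}
First, let $\cB\subset\cM(V)$ be any family with density at least $\exp(-s/L^{44})$. Choose a matching $F$ to maximise $e^{-\gamma|F|}|\cB[F]|/\pi_{|F|}$. Comparison with the empty matching shows that $|F|\leq s/L^{23}$. Comparison with the extensions of $F$ shows that a uniform member of $\cB[F]$ is flat outside $F$.

Now suppose that the lemma fails. Then there is a random $M$, flat outside some $F$, which always violates~\eqref{eq:exceptional} in the same direction. Let $N\in\cA$ be uniform and independent of $M$, and let
\[
\phi=\one_{\{N\text{ is a mate of }M\}}-\theta\one_{\{M\cup N\text{ is long}\}}.
\]
Then $|\phi|\leq1$ and $|\E\phi|>s^{-6}$.

Suppose that a component of $F\cup N$ has more than $t$ edges of $N\setminus H$. Direct it, and take $t+1$ successive such edges. The first $t$ of them have their heads in $V(F)$, and each head determines the next tail by following $F\cup H$. Thus, this happens with probability at most $s(2|F|)^t(2/s)^t\leq s^{-7}$. Discard these $N$. For those that remain, each component of $F\cup N$ has at most $4t$ vertices. If one of these components is a cycle, then $\phi=0$ whatever $M$ is, and we discard such $N$ as well.

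From what is left of $\cA$, repeatedly remove a subfamily whose uniform member is flat outside some matching, until fewer than $s^{-7}|\cA|$ members remain. This is possible by the first paragraph. Conditioned on $N$ lying in any one of these subfamilies, the pair $(M,N)$ is good. By Lemma~\ref{lem:good}, we get $|\E\phi|\leq2s^{-7}+e^{-L^2}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:tech}

\subsection{Forbidding short cycles}
For $M\in\cM(V)$, an \emph{$M$-cycle} is a matching which forms a single alternating cycle with some of the edges of $M$. A \emph{rule} for $M$ is a set $\cG$ of $M$-cycles, each with at most $\ell$ edges, with the following property: if $C\in\cG$, then every $M$-cycle on a proper subset of $V(C)$ is in $\cG$. The next lemma is of a type familiar from the lopsided local lemma for matchings~\cite{LMS}.

\begin{lemma}\label{lem:short}
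Let $k\leq s/\log^{50}s$, and let $\cG_i$ be a rule for $M_i\in\cM(V)$ for each $i\in[k]$. Let $\cA$ be the set of $N\in\cM(V)$ containing no member of any $\cG_i$.
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item For each matching $H$ with $|H|\leq\ell$, we have $|\cA[H]|\leq(v-s/L^{25})^{-|H|}|\cA|$.\label{C1}
\item Omitting one of the rules multiplies $|\cA|$ by at most $(e\ell)^2$.\label{C2}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $xy\in H$ and $N\in\cA[H]$. Choose $x'\notin V(H)$ at distance more than $2\ell$ from $\{x,y\}$ in every $M_i\cup N$. There are at least $v-2\ell-4k\ell\geq v-s/L^{25}$ choices. Let $x'y'\in N$, and let $N'=N-xy-x'y'+xx'+yy'$.

Suppose that $M_i\cup N'$ has a cycle forbidden by $\cG_i$. This cycle uses a new edge, and is too short to contain a path of $M_i\cup N$ from $\{x,y\}$ to $\{x',y'\}$. It therefore consists of both new edges, an $x,y$-path and an $x',y'$-path. But then the $x,y$-path and the edge $xy$ form a forbidden cycle in $M_i\cup N$, a contradiction. Thus $N'\in\cA[H-xy]$. As $N'$ determines $(N,x')$, induction on $|H|$ gives~\ref{C1}.

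For~\ref{C2}, restore the members of the omitted rule one at a time, in increasing order of size. We have a rule at each stage, so~\ref{C1} applies throughout. There are at most $v^j/2j$ members with $j$ edges, so the proportion of matchings which survive is at least
\[
\exp\Big(-2\sum_{j\leq\ell}\frac{v^j}{2j}(v-s/L^{25})^{-j}\Big)\geq\exp\Big(-2\sum_{j\leq\ell}\frac1j\Big)\geq(e\ell)^{-2}.\qedhere
\]
\end{proof}

\subsection{Exchanging the conditions}
\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $T=\lfloor s/L^{47}\rfloor$. A \emph{state} for $\bM=(M_1,\dots,M_k)$ consists of a matching $H$ on $S$ with $|H|\leq T$, an ordering of its edges and, for each $i\in[k]$, at most one of the following conditions on $N$.
\begin{itemize}[itemsep=0pt]
\item The \emph{hard} condition, that $N$ is a mate of $M_i$.
\item For an initial segment $H_i$ of $H$, the \emph{soft} condition \emph{based at $H_i$}, that $(M_i/H_i)\cup(N\setminus H_i)$ is long.
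\end{itemize}
The \emph{family} of the state is the set of $N\in\cM(S)$ which contain $H$ and satisfy its conditions. For an initial segment $H_0$ of $H$, we may regard this family as a subset of $\cM(S\setminus V(H_0))$ by deleting $H_0$ from each member.

Put $M$ in $\cX(\bM)$ if, for some state and some initial segment $H_0$, this subset of $\cM(S\setminus V(H_0))$ is diffuse and $M/H_0$ is exceptional for it. There are at most $s^{2T+2}(T+3)^k\leq\exp(3s/L^{46})$ choices for the state and $H_0$. As contraction preserves uniformity, Lemma~\ref{lem:diffuse} shows that $\cX(\bM)$ has density at most $\exp(-s/\log^{46}s)$.

Now let $\bM$ be generic. Call a state with $r$ hard conditions \emph{admissible} if $|H|\leq T-rt$ and $H$ does not already create a forbidden cycle. That is, $M_i\cup H$ is acyclic for each hard condition, and $(M_i/H_i)\cup(H\setminus H_i)$ has no cycle of size at most $\ell$ for each soft condition.

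\begin{claim}\label{clm:exchange}
Consider an admissible state with matching $H$, family $\cA$ and $r$ hard conditions. Let $\cA_0$ be the family obtained when each hard condition is replaced by the soft condition based at $H$. Let $V=S\setminus V(H)$ and $\theta=\theta(|V|)$. Then, for each matching $H'$ on $V$ with $|H'|\leq t$,
\begin{enumerate}[label=\textup{\textbf{D\arabic*}},itemsep=0pt]
\item $|\cA[H']|=(1\pm s^{-4})^r\theta^r|\cA_0[H']|$,\label{D1}
\item $|\cA[H']|\leq(2/s)^{|H'|}|\cA|$, and\label{D2}
\item omitting one condition multiplies $|\cA|$ by at most $s$, and $\cA$ has density at least $s^{-k}$ in $\cM(V)$.\label{D3}
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:exchange}]
We use induction on $r$, first proving~\ref{D1} for all admissible states with $r$ hard conditions. This is trivial when $r=0$. Suppose that the hard conditions are those for $M_1,\dots,M_r$. Let $\cA_i$ be the family in which the first $i$ of them are kept and the rest are replaced as for $\cA_0$. If $H\cup H'$ creates a cycle forbidden by a condition of $\cA_0$, then both sides of~\ref{D1} are zero, so assume otherwise. As $t\leq\ell$, each $M_i\cup(H\cup H')$ with $i\leq r$ is then acyclic.

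Fix $i\in[r]$. Then $\cA_{i-1}[H']$ is the family of an admissible state with $i-1$ hard conditions, whose matching is $H$ followed by $H'$. Let $\cB$ be the family obtained from this state by omitting the condition for $M_i$. By induction, $|\cB|\leq s|\cA_{i-1}[H']|$. Also by induction, $\cB$ has density at least $s^{-k-t}$ in $\cM(V)$ and satisfies~\ref{D2}, so it is diffuse there, with $H'$ as the common matching. Crucially, $\cB$ is the family of a state for $\bM_{-i}$. As $\bM$ is generic, $M_i/H$ is not exceptional for $\cB$, and so
\[
|\cA_i[H']|=\theta|\cA_{i-1}[H']|\pm s^{-6}|\cB|=(1\pm s^{-4})\,\theta\,|\cA_{i-1}[H']|.
\]
Combining these for $i\in[r]$ gives~\ref{D1}.

Next, a soft condition based at $H_i$ amounts to a rule for $M_i/H$ on $V$. Indeed, give each edge of $M_i/H$ a weight, equal to the number of edges of $M_i/H_i$ on the path that it represents. The condition forbids exactly the cycles of total weight at most $\ell$. Thus Lemma~\ref{lem:short} applies to $\cA_0$, and~\ref{D2} follows from~\ref{D1} and~\ref{C1}.

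Finally, omitting a condition leaves an admissible state with $r$ or $r-1$ hard conditions. By~\ref{D1} for both states, and by~\ref{C2}, this multiplies $|\cA|$ by at most $2\theta^{-1}(e\ell)^2\leq s$. Omitting all the conditions in turn gives the density bound in~\ref{D3}.
\end{proof}

Taking $H=\emptyset$ and every condition hard, \ref{D3} gives~\ref{A1}. For~\ref{A2}, let $H$ be a matching with $q$ edges which lies in some member of $\cC(\bM)$. Suppose first that $q\leq T/2$. As $kt\leq T/2$, each initial segment of $H$ gives an admissible state with every condition hard. Applying~\ref{D2} one edge at a time shows that the proportion of $\cC(\bM)$ containing $H$ is at most $(2/s)^q$. If instead $q>T/2\geq k\log s$, note that a uniform member of $\cM(S)$ contains $H$ with probability at most $(e/s)^q$. By~\ref{A1}, the proportion is then at most $s^k(e/s)^q\leq(8/s)^q$.
\end{proof}

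\section{The sparsest range}\label{sec:sparse}

It remains to prove Theorem~\ref{thm:main} when $C\log n\leq np<\log^4n$. Here we cannot afford fresh random edges for each completion. Instead, we start from edge-disjoint perfect matchings and repair all of them using a single random graph.

Call a tuple $\bO=(O_1,\dots,O_d)$ of perfect matchings of $K_n$ \emph{$K$-repairable} if there is a $(K/n)$-spread random set $Z$ of at most $n$ edges such that $O_1\cup\dots\cup O_d\cup Z$ always contains a perfect family of size $d$.

\begin{lemma}\label{lem:repair}
There is an absolute constant $K_0$ such that, for $3\leq d\leq\log^4n$, a uniformly random $d$-tuple $\bO$ of edge-disjoint perfect matchings of $K_n$ is $K_0$-repairable with high probability.
\end{lemma}

This suffices. Indeed, let $d=\lceil(1-\eps)np\rceil$, and take independent $G_1\sim G(n,(1-\eps/2)p)$ and $G_2\sim G(n,\eps p/2)$ inside $G(n,p)$. If $C$ is large then, by Theorems~\ref{thm:sandwich} and~\ref{thm:HLMPW} and Lemma~\ref{lem:repair}, with high probability $G_1$ contains a $K_0$-repairable $d$-tuple. If also $\eps C/2\geq K_*K_0$, then Theorem~\ref{thm:FKNP} shows that with high probability $G_1\cup G_2$ contains a perfect family of size $d$.

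\subsection{Repair process}
Let $s=2\lceil n^{1/10}\rceil$. For $j=1,\dots,d$ in turn, let $U=S_1\cup\dots\cup S_{j-1}$ and do the following.
\begin{enumerate}[label=\textbf{E\arabic*}]
\item For each $i<j$ and each cycle of $M_i\cup O_j$, choose by some fixed rule an edge of $O_j$ on this cycle which avoids $U$. Call the chosen edges \emph{cuts}. Stop if this is impossible, or if there are more than $n^{1/100}$ cuts.\label{E1}
\item Add uniformly random edges of $O_j$ avoiding $U$ to the cuts, to get a set $O'_j$ of $s/2$ edges. Let $S_j=V(O'_j)$ and $H_j=O_j\setminus O'_j$. Stop if the tuple consisting of $O'_j$ and the matchings $M_i/H_j$, $i<j$, is not generic.\label{E2}
\item Let $N_j$ be a uniformly random common mate of this tuple, and let $M_j=H_j\cup N_j$. Stop if two cuts are joined by a path in $N_j\cup O'_j$ with at most $(\log n)/100$ edges of $N_j$.\label{E3}
\end{enumerate}
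Say that the process \emph{succeeds} if it never stops. In this case $M_1,\dots,M_d$ is a perfect family, and $Z=\bigcup_jN_j$ is a matching.

\begin{claim}\label{clm:succeeds}
With high probability, the process succeeds.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:short} on $n$ vertices, forbidding only cycles of size $1$. It shows that $d$ independent uniform matchings are edge-disjoint with probability at least $n^{-d^2}$. It also shows that, given the other matchings in $\bO$, the matching $O_j$ is uniform on a family of density at least $n^{-d}$, and contains any $q\leq2$ given edges with probability at most $(2/n)^q$.

Consider~\ref{E1}, and condition on the other matchings in $\bO$ and on the earlier rounds. Mark the edges of $M_i$ which meet $U$. Suppose that every edge of $O_j$ on some cycle of $M_i\cup O_j$ meets $U$. Then either a marked edge is in a cycle of size at most $2$, or two marked edges are joined by a path with at most two edges of $O_j$. This has probability $O(|U|^2/n)=O(n^{-1/2})$. Furthermore, if $O_j$ were uniform, the number $c$ of cycles of $M_i\cup O_j$ would satisfy $\E2^c=\prod_{a=1}^{n/2}\frac{2a}{2a-1}\leq n$. Hence $\P(c>n^{1/200})\leq n^{d+1}2^{-n^{1/200}}$. By a union bound, the process is unlikely to stop in~\ref{E1}.

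For~\ref{E2}, compare with the following experiment. The $O_i$ are independent and uniform, each $O'_i$ is a uniformly random set of $s/2$ edges of $O_i$, and each $N_i$ is uniform in $\cM(S_i)$. In this experiment, given $H_j$, the members of the tuple in~\ref{E2} are independent and uniform. They thus fail to be generic with probability at most $d\exp(-s/\log^{46}s)$. In our process, each value of $O'_i$ is at most $2n^{n^{1/100}}$ times as likely as in the experiment, since $ds^2=o(n)$. By~\ref{A1}, each value of $N_i$ is at most $s^d$ times as likely. Any run up to the choice of $O'_j$ is therefore at most
\[
n^{d^2}\big(2n^{n^{1/100}}s^d\big)^d\leq\exp(n^{1/50})
\]
times as likely, so the process is unlikely to stop in~\ref{E2}.

Finally, by~\ref{A2}, a given round stops in~\ref{E3} with probability at most
\[
\sum_{q\leq(\log n)/100}4n^{1/50}s^{q-1}(8/s)^q\leq n^{-1/20}.\qedhere
\]
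\end{proof}

\subsection{Proof of Lemma~\ref{lem:repair}}
By Claim~\ref{clm:succeeds}, with high probability $\bO$ is such that the process succeeds with conditional probability at least $1/2$. Fix such an $\bO$. We show that $Z$, conditioned on success, is $O(1/n)$-spread.

Condition on the rounds before round $j$, which determine its cuts. For a matching $H'$, the \emph{blocks} of $H'$ are its non-empty intersections with the components of $H'\cup O_j$. For a block $B$, let $a(B)$ be the number of cuts meeting $B$, and let $r(B)$ be the number of other edges of $O_j$ meeting $B$. If $H'\subset N_j$, then all these other edges were selected in~\ref{E2}. By~\ref{A2}, the probability $P(H')$ that round $j$ is completed with $H'\subset N_j$ thus satisfies
\[
P(H')\leq\prod_B\Big(\frac{2s}n\Big)^{r(B)}\Big(\frac8s\Big)^{|B|}=\Big(\frac{16}n\Big)^{|H'|}\prod_B\Big(\frac{2s}n\Big)^{r(B)-|B|}.
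\]
Suppose that $P(H')>0$. We bound each factor in the last product.
\begin{itemize}[itemsep=0pt]
\item If $B$ lies in a path and $a(B)=0$, then $r(B)=|B|+1$. The factor is at most $n^{-1/2}$.
\item If $B$ lies in a path and $a(B)\geq1$, then $r(B)=|B|+1-a(B)$. By~\ref{E3}, the factor is at most $n^{a(B)-1}\leq e^{100|B|}$.
\item If $B$ lies in a cycle, then $|B|=s/2$, as $N_j$ is a mate of $O'_j$. The factor is at most $n^{a(B)}\leq n^{-1/2}e^{100|B|}$.
\end{itemize}
Let $w(B)=2^{-|B|}$ in the second case, and $w(B)=2^{-|B|}n^{-1/2}$ otherwise. With $K_1=32e^{100}$, we have $P(H')\leq(K_1/n)^{|H'|}\prod_Bw(B)$.

Now fix a matching $H$, and let $b_j$ be the number of its edges which meet a cut from round $j$. The possible blocks of subsets of $H$ are intervals along the components of $H\cup O_j$. Each edge of $H$ therefore lies in at most $q$ possible blocks with $q$ edges. As $\sum_qq2^{-q}=2$, the total weight of the possible blocks is at most $2b_j+2|H|n^{-1/2}$. Thus, given the earlier rounds,
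\[
\E\Big[\one_{\{\text{round }j\text{ is completed}\}}\Big(\frac n{K_1}\Big)^{|H\cap N_j|}\Big]\leq\sum_{H'\subset H}\Big(\frac n{K_1}\Big)^{|H'|}P(H')\leq\exp\big(2b_j+2|H|n^{-1/2}\big).
\]
Here $b_j$ is determined by the earlier rounds. Dividing by the right-hand side and multiplying over $j$ therefore gives a random variable with mean at most $1$. Cuts from different rounds are vertex-disjoint, so $\sum_jb_j\leq2|H|$, while $2dn^{-1/2}\leq1$. It follows that
\[
\P(\text{the process succeeds and }H\subset Z)\leq(e^5K_1/n)^{|H|}.
\]
If $H$ is not a matching, then this probability is zero. Hence $Z$, conditioned on success, is $(2e^5K_1/n)$-spread. This proves Lemma~\ref{lem:repair}, and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
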